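\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\bS}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\ini}{{\rm I}}
\newcommand{\app}{{\rm app}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Zero electron mass limit at critical regularity]{The zero electron mass limit of a hydrodynamic model for charge-carrier transport: critical regularity, optimal rate and maximal time interval}
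\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero electron mass limit of the Navier--Stokes--Poisson system of Anile and Pennisi on the torus, for large ill prepared data. The plasma oscillations leave a source term in the limiting temperature equation, so the limit stated by Chen, Donatelli and Marcati has to be corrected. We prove convergence to the corrected system, without loss of derivatives, in $H^s$ for every $s>d/2$ and, if $d\ge2$, in the critical space $B^{d/2}_{2,1}$. We give a rate for every datum and show by a matching lower bound that it cannot be improved. Uniform bounds hold on a time interval, which may be the whole half line, if and only if the limiting solution is regular there. Finally, we show that the limiting solution can blow up in finite time from smooth data with constant temperature.
\end{abstract}
\maketitle

\section{Introduction}

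\subsection{Model}
The subject of this paper is the limit $\ep\to0$ in the system
\begin{equation}\label{model}
\begin{aligned}
&n_t+\dv(nu)=0,\qquad \ep\Delta\psi=n-1,\\
&u_t+u\cdot\nabla u+\frac1n\nabla(nT)-\frac1\ep\nabla\psi=\frac1n\dv(nT\bS(u))-u,\\
&T_t+u\cdot\nabla T+\frac23T\dv u=\frac5{6n}\dv(nT\nabla T)+\gamma T\bS(u):\nabla u+\frac{|u|^2}3+\frac{\ep^2}2(T_0-T)
\end{aligned}
\end{equation}
on $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$, where $\bS(u)=\nabla u+(\nabla u)^{\top}-\frac23\dv u\,\mathbb I$. The unknowns are the electron density $n$, the velocity $u$, the temperature $T$ and the potential $\psi$. The electron mass is $\ep^2\le1$, and the lattice temperature $T_0$ is a positive constant. For $\gamma=-\frac23$, this is the semiconductor model of Anile and Pennisi \cite{AP} as written and scaled by Chen, Donatelli and Marcati \cite{CDM}. The usual viscous heating corresponds to $\gamma=\frac23$. We allow any $\gamma\in\mathbb R$.

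The closest earlier result is \cite[Theorem 1.1]{CDM}. It asserts convergence at rate $\ep$ in $H^s$, $s>\frac d2+1$, on bounded time intervals, when the limiting solution belongs to $H^{s+3}$. Ill prepared data for a heat conducting system with constant transport coefficients were considered by Ju, Li and Li \cite{JLL}. Related limits are treated in \cite{DM08,DM12} for weak solutions, and in \cite{LPW,LiLiao} for smooth solutions in the whole space. For the low Mach number limit of barotropic flows, results for large data of low regularity, valid as long as the limiting flow exists, are due to Danchin \cite{D02}; see also \cite{Fu,LL}. Our description of the oscillations uses the filtering method of Schochet \cite{S}, in the form given to it for plasmas by Grenier \cite{G} and Masmoudi \cite{M}.

\subsection{Scaled system and its limit}
Let $Q=\nabla\Delta^{-1}\dv$ and $P=I-Q$. We put $E=\nabla\psi$ and $U=(u,E,T)$. In all triples of this kind the second component is a gradient. The continuity equation is equivalent to $E_t+\ep^{-1}Q(nu)=0$, so \eqref{model} becomes
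\begin{equation}\label{Se}\tag{$S_\ep$}
\partial_tU+\frac1\ep LU=\F(U)+\mathcal G(n,U)+\frac{\ep^2}2(0,0,T_0-T),\qquad n=1+\ep\dv E.
\end{equation}
Here $LU=(-E,Qu,0)$, $\F=(\F_u,\F_E,\F_T)$, and
\begin{align*}
\F_u&=\dv(T\bS(u))-u\cdot\nabla u-\nabla T-u,\qquad \F_E=-Q(u\dv E),\\
\F_T&=\tfrac56\dv(T\nabla T)-u\cdot\nabla T-\tfrac23T\dv u+\gamma T\bS(u):\nabla u+\tfrac13|u|^2,\\
\mathcal G&=\big(T(\bS(u)-\mathbb I)\nabla\log n,\ 0,\ \tfrac56T\nabla T\cdot\nabla\log n\big).
\end{align*}
We also describe a triple by the coordinates $(v,w,T)$, where $v=Pu$ and $w=Qu+iE$. The group $R(\theta)=e^{-\theta L}$ multiplies $w$ by $e^{-i\theta}$ and fixes $v$ and $T$. We shall prove that the solution $U^\ep$ of \eqref{Se} is close to $R(t/\ep)V$, that is,
\[
u^\ep\approx v+\re(e^{-it/\ep}w),\qquad \nabla\psi^\ep\approx\im(e^{-it/\ep}w),\qquad T^\ep\approx T,
\]
where $V$ has coordinates $(v,w,T)$ and solves
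\begin{equation}\label{S0}\tag{$S_0$}
\begin{aligned}
&v_t+P(v\cdot\nabla v)=P\dv(T\bS(v))-v,\\
&2w_t+Q(v\cdot\nabla w+w\cdot\nabla v+v\dv w)=Q\dv(T\bS(w))-w,\\
&T_t+v\cdot\nabla T=\tfrac56\dv(T\nabla T)+\gamma T\bS(v):\nabla v+\tfrac13|v|^2
+\tfrac\gamma2T\bS(w):\nabla\bar w+\tfrac16|w|^2 .
\end{aligned}
\end{equation}
Through the last two terms the oscillations change the temperature, and hence the viscosity of the incompressible flow. These terms are absent from the limiting system of \cite{CDM}; see Remark \ref{remCDM}.

\subsection{Main results}
Let $\Delta_j$, $j\ge0$, be Littlewood--Paley blocks such that $\Delta_0f=\mean f$ is the mean and $\Delta_jf$ has spectrum in $2^{j-2}\le|k|\le2^j$ for $j\ge1$. Throughout, $B^\sigma=B^\sigma_{2,q}(\T^d)$, and $(s,q)$ is fixed with
\[
q=2,\ s>\tfrac d2\quad(\text{so that }B^s=H^s),\qquad\text{or}\qquad q=1,\ s\ge\tfrac d2,\ s>\tfrac12 .
\]
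On a time interval $J$ we use the Chemin--Lerner norms
\[
\|f\|_{p,\sigma}=\big\|\big(2^{j\sigma}\|\Delta_jf\|_{L^p(J;L^2)}\big)_{j\ge0}\big\|_{\ell^q},
\]
and for $U=(u,E,T)\in C(J;B^s)$ we set
\begin{gather*}
[U]_J=\|(u,\nabla U)\|_{2,s},\qquad \|U\|_{Y(J)}=\|U\|_{\infty,s}+[U]_J,\\
\|(\rho,U)\|_{X(J)}=\|(\rho,U)\|_{\infty,s}+\|(\rho,u,E,\nabla u,\nabla T)\|_{2,s}.
\end{gather*}
The norms $\|\cdot\|_{\infty,s}$ and $\|\cdot\|_{2,s}$ dominate those of $L^\infty(J;B^s)$ and $L^2(J;B^s)$. By a solution of \eqref{Se} we mean a distributional solution with $(n,U)$ continuous into $B^s$, with $n,T>0$, and with $\|(n-1,U)\|_{X(J)}<\infty$ for compact $J$.

Let $V_\ini=(u_\ini,\nabla\psi_\ini,T_\ini)\in B^s$ with $T_\ini>0$. By Theorem \ref{thmloc} below, \eqref{S0} has a unique maximal solution $V$ on an interval $[0,\tau^*)$ with $V(0)=V_\ini$. Let $\cI$ be either $[0,\tau]$ or $[0,\infty)$. We call $\cI$ \emph{regular} if
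\[
\cI\subset[0,\tau^*),\qquad V\in Y(\cI),\qquad \inf_{\cI\times\T^d}T>0 .
\]
Every $[0,\tau]$ with $\tau<\tau^*$ is regular. Proposition \ref{propglobal} gives criteria for $[0,\infty)$ to be regular. In that case $T(t)$ tends to a constant $T_\infty>0$ (Proposition \ref{propstab}). We put
\[
r^\ep(t)=(1-e^{-\ep^2t/2})(T_0-T_\infty)\ \text{ if }\cI=[0,\infty),\qquad r^\ep=0\ \text{ if $\cI$ is bounded}.
\]
This function describes the relaxation to the lattice temperature at times of order $\ep^{-2}$. The rate of convergence is governed by
\[
\eta(\ep)=\big\|\min\{1,\ep|D|^2\}V_\ini\big\|_{B^s}.
\]
This quantity tends to $0$ for every $V_\ini\in B^s$. It is $O(\ep^{\delta/2})$ if $V_\ini\in B^{s+\delta}$, $0<\delta\le2$.

\begin{thm}\label{MT}
Let $V_\ini\in B^s$, $T_\ini>0$. Consider data $U^\ep_\ini$ for \eqref{Se}, with $n^\ep_\ini=1+\ep\dv E^\ep_\ini$, such that
\[
e_0(\ep):=\|(n^\ep_\ini-1,\,U^\ep_\ini-V_\ini)\|_{B^s}\to0\qquad\text{as }\ep\to0 .
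\]
\begin{enumerate}
\item[(i)] If $\cI$ is regular, there are $\ep_0,C>0$ such that for $\ep\le\ep_0$ the system \eqref{Se} has a unique solution on $\cI$, and
\begin{equation}\label{mainest}
e(\ep):=\big\|\big(n^\ep-1,\ U^\ep-R(t/\ep)V-(0,0,r^\ep)\big)\big\|_{X(\cI)}\le C\big(e_0(\ep)+\eta(\ep)+\ep\big).
\end{equation}
Moreover $\|(n^\ep-1,U^\ep)\|_{X(\cI)}\le C$ and $T^\ep\ge1/C$.
\item[(ii)] Conversely, suppose that along a sequence $\ep\to0$ there are solutions on $\cI$ with $\|(n^\ep-1,U^\ep)\|_{X(\cI)}\le C$ and $T^\ep\ge1/C$. Then $\cI$ is regular.
\end{enumerate}
\end{thm}

The index $s=d/2$ is critical for the scaling $(n,u,T)(\lambda x,\lambda^2t)$, which preserves the balance between the time derivatives of $(u,T)$, the diffusion terms and $T\bS(u):\nabla u$. Also, $B^{d/2}_{2,1}$ is the largest space of the scale $B^\sigma_{2,q}$, $q\ge1$, whose elements are bounded.

The next theorem shows that \eqref{mainest} is optimal.

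\begin{thm}\label{thmsharp}
There is $\alpha>0$ with the following property. If $u_\ini=0$, $T_\ini=1$ and $0<\|\nabla\psi_\ini\|_{B^s}\le\alpha$, then $[0,\infty)$ is regular. For every $\cI$ and all data as in Theorem \ref{MT}, there is $c>0$ such that
\[
e(\ep)\ge c\big(e_0(\ep)+\eta(\ep)+\ep\big)\qquad\text{for all small }\ep .
\]
In particular $e(\ep)$ is not $o(\ep)$, and $e(\ep)=O(\ep)$ requires $\nabla\psi_\ini\in B^{s+2}$.
\end{thm}

For the model of \cite{CDM}, the restriction on the time interval cannot be removed in any dimension.

\begin{thm}\label{thmblow}
Let $\gamma<0$ and $\tau>0$. There is a smooth gradient field $u_\ini$ with $|u_\ini|\le4|\gamma|^{-1/2}$ such that $\tau^*\le\tau$ for $V_\ini=(u_\ini,0,1)$. For these data, the uniform bounds of Theorem \ref{MT} fail on $[0,\tau]$ along every sequence $\ep\to0$.
\end{thm}

For related parabolic systems from turbulence theory, blow-up was proved in \cite{FG} in a setting where the diffusion coefficient may vanish initially. Here it is initially a positive constant. We do not claim that \eqref{Se} blows up for fixed $\ep$, and we leave open whether $\tau^*=\infty$ for all data when $\gamma\ge0$.

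\begin{rem}\label{remCDM}
Take $U^\ep_\ini=V_\ini=(\sin x_1\,e_1,0,1)$. The limiting system of \cite{CDM} then has the solution $v=0$, $T=1$, and \cite[Theorem 1.1]{CDM} asserts that $T^\ep-1=O(\ep)$. By Theorem \ref{MT}, however, $T^\ep$ converges to the temperature of \eqref{S0}, for which
\[
T_t(x,0)=\tfrac23\gamma\cos^2x_1+\tfrac16\sin^2x_1\not\equiv0 .
\]
So that assertion does not hold as stated. The reason is that the source of the temperature corrector in \cite[Lemma 3.1]{CDM} has a nonzero average in the fast time, and the corrector grows linearly. The sign of $v\dv w$ in \eqref{S0} also differs from the one in \cite{CDM}.
\end{rem}

The proof separates the frequencies at $|k|\sim\ep^{-1/2}$. Below this threshold the electric field inherits parabolic smoothing from the velocity. Above it the oscillations are overdamped and the smoothing deteriorates. We therefore construct an approximate solution whose residual has only low frequencies, and prove a linear estimate which gains one derivative on such residuals.

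Section 2 is devoted to \eqref{S0}. The approximate solution and the error system are constructed in Section 3, and the error is estimated in Section 4. The three theorems are proved in Section 5. The appendix contains the derivation of \eqref{S0} and the uniqueness proof for \eqref{Se}.

\section{Limiting system}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, $f_j=\Delta_jf$, and $\Pi_N$ for the orthogonal projection on the frequencies $|k|\le N$. We abbreviate $\Pi=\Pi_{\ep^{-1/2}}$. The interval $J$ is omitted when it is clear from the context.

\subsection{Estimates of the nonlinear terms}
Bernstein's inequality gives $\|f\|_{L^p(J;L^\infty)}\le C\|f\|_{p,s}$. We also need two standard inequalities; cf. \cite[Chapter 2]{BCD}.

\begin{lem}\label{lemprod}
Let $\frac1p=\frac1{p_1}+\frac1{p_2}\le1$ and $\sigma\in\{s-1,s\}$. With $C$ independent of $J$,
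\begin{gather}
\|fg\|_{p,\sigma}\le C\|f\|_{p_1,s}\|g\|_{p_2,\sigma},\label{prod}\\
\big\|\big(2^{js}\|[\Delta_j,z]\nabla f\|_{L^p(J;L^2)}\big)_j\big\|_{\ell^q}\le C\|\nabla z\|_{p_1,s}\|f\|_{p_2,s}.\label{comm}
\end{gather}
\end{lem}

\begin{proof}
Use Bony's decomposition $fg=\mathsf T_fg+\mathsf T_gf+\mathsf R(f,g)$. The first term is bounded by $C\|f\|_{L^{p_1}L^\infty}\|g\|_{p_2,\sigma}$. For the second, the part of $g$ with frequencies below $2^j$ is bounded in $L^{p_2}L^\infty$ by $C2^{j(s-\sigma)}\|g\|_{p_2,\sigma}$. The third has regularity $s+\sigma-\frac d2\ge\sigma$, because $s+\sigma>0$.

For \eqref{comm} we may assume $\mean z=0$. With $\mathsf T'_gz=\mathsf T_gz+\mathsf R(g,z)$,
\[
[\Delta_j,z]\nabla f=\Delta_j\mathsf T_{\nabla f}z+[\Delta_j,\mathsf T_z]\nabla f+\Delta_j\mathsf R(\nabla f,z)-\mathsf T'_{\nabla f_j}z .
\]
The first term contributes at most $C\|f\|_{L^{p_2}L^\infty}\|z\|_{p_1,s+1}$. The others contribute at most $C\|\nabla z\|_{L^{p_1}L^\infty}\|f\|_{p_2,s}$.
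\end{proof}

Source terms $F=(F_u,F_E,F_T)$ are measured by
\[
\|F\|_{Z(J)}=\|F\|_{2,s-1}+\|\mean{F_T}\|_{L^1(J)} .
\]
The last term is needed because the mean temperature is not damped. By \eqref{prod},
\begin{equation}\label{prodZ}
\|fg\|_{2,s-1}+\|\mean{fg}\|_{L^1}\le C\|f\|_{2,s}\big(\|g\|_{\infty,s-1}+\|g\|_{2,s-1}\big).
\end{equation}
Define
\[
\F_\theta(V)=R(-\theta)\F(R(\theta)V),\qquad \oF=\frac1{2\pi}\int_0^{2\pi}\F_\theta\,d\theta .
\]
We check in the appendix that \eqref{S0} is the equation $\partial_tV=\oF(V)$. To isolate its principal part, write
\begin{gather*}
\dv(\Theta\bS(u))=\mathcal A_\Theta u+\mathcal B(\nabla\Theta,\nabla u),\\
\mathcal A_\Theta u=\dv(\Theta\nabla u)+\tfrac13\nabla(\Theta\dv u),\qquad
\mathcal B_i=\nabla\Theta\cdot\partial_iu-\partial_i\Theta\dv u .
\end{gather*}
Note that $-(\mathcal A_\Theta u,u)\ge(\inf\Theta)\|\nabla u\|^2$ if $\Theta>0$. We have $\oF(V)=\mathcal M_TV+\mathcal N(V)$, where, in the coordinates introduced above,
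\[
\mathcal M_\Theta(v,w,\vartheta)=\big(P\mathcal A_\Theta v-v,\ \tfrac12Q\mathcal A_\Theta w-\tfrac12w,\ \tfrac56\dv(\Theta\nabla\vartheta)\big).
\]
Up to a projector, each term of $\mathcal N(V)$ is a product of two real components of $(v,w,\nabla V)$, possibly multiplied by $T$. Finally, let $V'=V-(0,0,\mean T)$.

\begin{lem}\label{lemF}
The maps $\F,\oF:Y\to Z$ are continuous polynomials, with bounds independent of $J$. If $\|V\|_Y\le K$, then
\begin{gather}
\|\F(V)\|_Y\le C_K(1+\|\nabla^2V\|_Y),\label{tame}\\
\|D\oF(V)H-\mathcal M_TH\|_Z\le C_K[V]\,\|H\|_Y,\label{DF}\\
\|\mathcal N(V)\|_Z\le C_K[V]\,\|V'\|_Y,\qquad \|\mean{\mathcal N_T(V)}\|_{L^1}\le C_K[V]^2 .\label{Nest}
\end{gather}
\end{lem}

\begin{proof}
The terms of $\F$ in divergence form have zero mean and are estimated by \eqref{prod} with $\sigma=s$. The linear terms are clearly bounded. For $T\dv u$ we use \eqref{prod} and $\mean{T\dv u}=-\mean{u\cdot\nabla T}$. The other terms are covered by \eqref{prodZ}, a factor $T$ being included in $f$. Since $R(\theta)$ is bounded on $Y$ and $Z$, the assertion about $\oF$ follows.

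The same reasoning gives \eqref{DF} and \eqref{Nest}. Indeed, each term there has a factor taken from $(v,w,\nabla V)$, which we measure in $\|\cdot\|_{2,s}$. In the mean of $\mathcal N_T$ both such factors are measured in this norm.

To prove \eqref{tame}, note that H\"older's inequality in $j$ gives $\|\nabla V\|_Y^2\le C\|V\|_Y\|\nabla^2V\|_Y$. Each monomial of $\F$ has at most two derivatives in total, so \eqref{prod} bounds $\|\F(V)\|_{\infty,s}$ as required. Moreover $[\F(V)]\le C\|\F(V)\|_Z+C\|\nabla^2\F(V)\|_Z$, and
\[
\partial_i\partial_k\F(V)=D\F(V)\partial_i\partial_kV+D^2\F(V)(\partial_iV,\partial_kV).\qedhere
\]
\end{proof}

\subsection{Existence and stability}

\begin{lem}\label{lempar}
For every $K$ there is $\delta>0$ with the following property. Let $\|V\|_{Y(J)}\le K$, $T\ge1/K$, $[V]_J\le\delta$ and $t_0=\min J$. Let $\mathcal L$ be $\mathcal M_T$ or $D\oF(V)$. For $F\in Z$ and a given $H(t_0)\in B^s$, the equation $\partial_tH-\mathcal LH=F$ has a unique solution in $Y$, and
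\[
\|H\|_Y\le C_K\big(\|H(t_0)\|_{B^s}+\|F\|_Z\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal L=\mathcal M_T$. The means of the velocity and temperature components of $H$ solve $y'+y=\mean{F_u}$ and $y'=\mean{F_T}$, respectively, and so obey the estimate. For $j\ge1$, the energy method gives
\[
\frac d{dt}\|H_j\|^2+c\,4^j\|H_j\|^2\le C\big(4^{-j}\|F_j\|^2+\|[\Delta_j,T]\nabla H\|^2\big).
\]
Integrate in time, take square roots, multiply by $2^{js}$ and take the $\ell^q$ norm. By \eqref{comm}, the commutators contribute $C\delta\|H\|_Y$, which is absorbed. This gives the estimate and uniqueness. The computation also applies to the equation projected by $\Pi_N$, and letting $N\to\infty$ gives existence. The case $\mathcal L=D\oF(V)$ follows from \eqref{DF} by a Neumann series.
\end{proof}

Since $q<\infty$, dominated convergence in $j$ gives two facts that we use repeatedly. First, a function with time-continuous blocks and finite norm $\|\cdot\|_{\infty,s}$ is continuous into $B^s$. Second, if $V\in Y(\cI)$ and $\delta>0$, then $\cI$ is a finite union of consecutive intervals $J$ with $[V]_J\le\delta$. This also holds for $\cI=[0,\infty)$.

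\begin{thm}\label{thmloc}
For $V_\ini\in B^s$ with $T_\ini>0$, the system \eqref{S0} has a unique maximal solution such that $T>0$ and $V\in Y([0,\tau])$ for all $\tau<\tau^*$. If $\tau^*<\infty$, then $\|V\|_{Y([0,\tau^*))}=\infty$ or $\inf T=0$.
\end{thm}

\begin{proof}
Let $V^0=e^{t\Delta}V_\ini$. Its temperature is at least $\min T_\ini$, it belongs to $Y([0,1])$, and $[V^0]_{[0,\tau]}\to0$ as $\tau\to0$. For $V=V^0+H$ we have to solve $H(0)=0$ and
\[
\partial_tH-D\oF(V^0)H=\big\{\oF(V^0)-\partial_tV^0\big\}+\big\{\oF(V^0+H)-\oF(V^0)-D\oF(V^0)H\big\}.
\]
The first bracket is $O([V^0])$ in $Z$. The second is a polynomial in $H$ vanishing to second order. For small $\tau$, Lemma \ref{lempar} and the contraction principle give a small solution $H\in Y([0,\tau])$.

The difference $H$ of two solutions with the same datum similarly satisfies $\|H\|_Y\le C\|H\|_Y^2$ on short intervals. Since $\|H\|_{Y([0,t])}\to0$ as $t\to0$, uniqueness follows.

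Finally, let $\tau^*<\infty$ and $V\in Y([0,\tau^*))$. Then $\partial_tV\in Z$, so every block of $V$ has a limit at $\tau^*$, and $V(t)$ converges in $B^s$. If $\inf T>0$, the solution can be continued.
\end{proof}

We shall regularize the datum in the manner of Bona and Smith \cite{BS}. Higher regularity is obtained from translation invariance, by the parameter trick of Angenent \cite{An}.

\begin{prop}\label{propstab}
Let $\cI$ be regular for $V_\ini$.
\begin{enumerate}
\item[(a)] There is a ball around $V_\ini$ in $B^s$ such that $\cI$ is regular for all data in the ball, and the solution map $\Phi$ is Lipschitz from the ball to $Y(\cI)$. For data $W_\ini\in B^{s+2}$ in the ball,
\[
\|\nabla^2\Phi(W_\ini)\|_{Y(\cI)}\le C\|\nabla^2W_\ini\|_{B^s}.
\]
In particular, for small $\ep$ the solution $V^\sharp=\Phi(\Pi V_\ini)$ satisfies
\begin{equation}\label{sharp}
\|V^\sharp-V\|_{Y(\cI)}+\ep\|\nabla^2V^\sharp\|_{Y(\cI)}\le C\eta(\ep).
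\end{equation}
\item[(b)] If $\cI=[0,\infty)$, there are $T_\infty,c>0$ such that $\|V-(0,0,T_\infty)\|_{Y([t,\infty))}\le Ce^{-ct}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{lempar} on finitely many consecutive intervals. We obtain a bounded solution operator $\mathcal S:B^s\times Z(\cI)\to Y(\cI)$ for $\partial_t-D\oF(V)$. The function $V+H$ solves \eqref{S0} with datum $V_\ini+H_\ini$ if
\[
H=\mathcal S\big(H_\ini,\ \oF(V+H)-\oF(V)-D\oF(V)H\big).
\]
By the implicit function theorem, $\Phi$ is defined and smooth on a ball. After shrinking the ball, $D\Phi$ and $D^2\Phi$ are bounded and the temperatures are bounded below by a positive constant.

By uniqueness, $\Phi(W_\ini(\cdot+h))=\Phi(W_\ini)(\cdot+h)$ for small $h\in\mathbb R^d$. If $W_\ini\in B^{s+2}$, the left side is $C^2$ in $h$ with values in $Y$. Hence
\[
\partial_i\partial_k\Phi(W_\ini)=D\Phi(W_\ini)\partial_i\partial_kW_\ini+D^2\Phi(W_\ini)(\partial_iW_\ini,\partial_kW_\ini),
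\]
and $\|\nabla W_\ini\|_{B^s}^2\le C\|W_\ini\|_{B^s}\|\nabla^2W_\ini\|_{B^s}$ gives the bound. Then \eqref{sharp} follows from
\[
\|(1-\Pi)V_\ini\|_{B^s}+\ep\|\nabla^2\Pi V_\ini\|_{B^s}\le C\eta(\ep).
\]

(b) We have $\partial_tV'-\mathcal M_TV'=\mathcal N(V)-(0,0,\mean{\mathcal N_T(V)})$. Let $y(t)=\|V'\|_{Y([t,\infty))}$. For large $t$, $[V]_{[t,\infty)}$ is small, so Lemma \ref{lempar} and \eqref{Nest} give $y(t)\le C\|V'(t)\|_{B^s}$. Since $y$ is nonincreasing, for every $l>0$
\[
\sqrt l\,y(t+l)\le\|y\|_{L^2(t,t+l)}\le C\|V'\|_{L^2(t,\infty;B^s)}\le Cy(t).
\]
Taking $l$ large shows that $y$ decays exponentially. By \eqref{Nest}, $\mean T$ has a limit $T_\infty\ge\inf T$, and $|\mean{T(t)}-T_\infty|\le Cy(t)^2$.
\end{proof}

\begin{prop}\label{propglobal}
The set of data for which $[0,\infty)$ is regular is open in $B^s$ and contains the constants $(0,0,c)$, $c>0$. If $d\le3$, it contains every datum for which $\tau^*=\infty$, $\inf T>0$, and the orbit $\{V(t)\}_{t\ge0}$ is relatively compact in $B^s$.
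\end{prop}

\begin{proof}
The constants are stationary solutions, and openness follows from Proposition \ref{propstab}. Since $w$ is a gradient and $\dv v=0$,
\[
\re\int(w\cdot\nabla v+v\dv w)\cdot\bar w=-\frac12\int v\cdot\nabla|w|^2=0 .
\]
Therefore
\[
\frac d{dt}\Big(\frac12\|v\|^2+\|w\|^2\Big)+\|v\|^2+\|w\|^2+\int T\big(\bS(v):\nabla v+\bS(w):\nabla\bar w\big)=0 .
\]
For $d\le3$ we have $\bS(u):\nabla u\ge0$ pointwise, and its integral is at least $\|\nabla u\|^2$. Hence $v,w\in L^2(0,\infty;H^1)$. Multiplying the temperature equation by the bounded function $T$ gives $\nabla T\in L^2(0,\infty;L^2)$. By compactness, $V(t_k)\to(0,0,c)$ in $B^s$ for some $c>0$ and some sequence $t_k\to\infty$. For large $k$, the first assertion applies to the datum $V(t_k)$.
\end{proof}

\section{Expansion of the system \eqref{Se}}

In this section and the next, $\cI$ is regular, $\ep$ is small, and
\[
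\omega=\eta(\ep)+\ep .
\]
Constants may depend on $V$ and $\cI$, but not on $\ep$. Norms are taken on $\cI$ unless another interval is specified.

\subsection{Second order oscillation}
Let $\mathcal K_\theta=\int_0^\theta(\F_{\theta'}-\oF)\,d\theta'$. Both $\F_\theta$ and $\mathcal K_\theta$ are trigonometric polynomials in $\theta$. Their coefficients are integrals of $\F_{\theta'}$ against bounded functions of $\theta'$. These coefficients are therefore continuous polynomials from $Y$ to $Z$ which satisfy \eqref{tame}. Multiplication by a bounded continuous function of $t$ is bounded on $Y$ and $Z$. Hence $\F_{t/\ep}$ and $\mathcal K_{t/\ep}$ have the same properties, uniformly in $\ep$.

With $V^\sharp$ as in \eqref{sharp}, set
\[
W=V^\sharp+\ep\mathcal K_{t/\ep}(V^\sharp),\qquad \tilde U=(\tilde u,\tilde E,\tilde T)=R(t/\ep)\Pi W .
\]
By \eqref{tame} and \eqref{sharp},
\begin{equation}\label{corr}
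\ep\|\F_{t/\ep}(V^\sharp)\|_Y+\ep\|\partial_tV^\sharp\|_Y+\|W-V^\sharp\|_Y\le C\omega .
\end{equation}
We also have $\|(1-\Pi)V^\sharp\|_Y+\ep\|\nabla V^\sharp\|_Y\le C\ep\|\nabla^2V^\sharp\|_Y$, and $\ep\nabla\Pi$ is uniformly bounded. Thus
\begin{equation}\label{corr2}
\|\Pi W-V^\sharp\|_Y+\|\tilde U-R(t/\ep)V\|_Y+\ep\|\nabla\tilde U\|_Y\le C\omega .
\end{equation}
Let $\tilde\cR=\partial_t\tilde U+\ep^{-1}L\tilde U-\F(\tilde U)$. Since $\partial_tW=\F_{t/\ep}(V^\sharp)+D\mathcal K_{t/\ep}(V^\sharp)\,\ep\partial_tV^\sharp$,
\[
R(-t/\ep)\tilde\cR=(\Pi-1)\F_{t/\ep}(V^\sharp)+\big\{\F_{t/\ep}(V^\sharp)-\F_{t/\ep}(\Pi W)\big\}+\Pi D\mathcal K_{t/\ep}(V^\sharp)\,\ep\partial_tV^\sharp .
\]
For the first term we use $\|(1-\Pi)F\|_Z\le C\ep\|F\|_Y$. Then \eqref{corr} and \eqref{corr2} give
\begin{equation}\label{tildeR}
\|\tilde\cR\|_Z\le C\omega .
\end{equation}

\subsection{Approximation system}
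To include the relaxation term, let $r(t)$ solve
\[
r'=\tfrac{\ep^2}2\big(T_0-\mean{\tilde T}-r\big),\qquad r(0)=0,
\]
and define
\[
U_\app=(u_\app,E_\app,\Theta)=\tilde U+(0,0,r),\qquad \rho_\app=\ep\dv E_\app,\qquad m(t)=\mean{\Theta(t)} .
\]

\begin{lem}\label{lemapp}
We have $U_\app=\Pi U_\app$, $U_\app(0)=\Pi V_\ini$, and
\begin{equation}\label{appeq}
\partial_tU_\app+\frac1\ep LU_\app=\F(U_\app)+\frac{\ep^2}2(0,0,T_0-\Theta)+\cR ,
\end{equation}
where $\cR_E$ has spectrum in $|k|\le2\ep^{-1/2}$. Moreover
\begin{equation}\label{appest}
\|U_\app-R(t/\ep)V-(0,0,r^\ep)\|_Y+\|\rho_\app\|_{\infty,s}+\|\rho_\app\|_{2,s+1}+\|\cR\|_Z\le C\omega ,
\end{equation}
and there is $K$, independent of $\ep$, such that
\begin{equation}\label{appK}
\|U_\app\|_Y\le K,\qquad K^{-1}\le\Theta\le K,\qquad \|m'\|_{L^1(\cI)}\le K .
\end{equation}
\end{lem}

\begin{proof}
Since $\mean{\tilde T}$ is bounded, $|r(t)|\le C\min\{1,\ep^2t\}$. If $\cI$ is bounded, this gives $|r-r^\ep|\le C\ep^2$. If $\cI=[0,\infty)$, then \eqref{corr2} and Proposition \ref{propstab}(b) give
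\[
|r(t)-r^\ep(t)|\le\frac{\ep^2}2\int_0^te^{-\ep^2(t-t')/2}\,C(\omega+e^{-ct'})\,dt'\le C\omega .
\]
With \eqref{corr2}, this bounds the first three terms of \eqref{appest}, as well as $\|U_\app\|_Y$.

On a fixed bounded interval, $\Theta=T+O(\omega)$. If $\cI=[0,\infty)$, we also have
\[
\Theta\ge\min\{T_0,T_\infty\}-Ce^{-ct}-C\omega .
\]
These two facts give the lower bound on $\Theta$.

Equation \eqref{appeq} holds with
\[
\cR=\tilde\cR-r\big(\dv\bS(\tilde u),\,0,\,\tfrac56\Delta\tilde T-\tfrac23\dv\tilde u+\gamma\bS(\tilde u):\nabla\tilde u\big)+\tfrac{\ep^2}2(0,0,\Theta-m).
\]
The last term is $O(\ep^2)$ in $Z$. By \eqref{prodZ}, the norm of the middle term is at most
\[
C[r\tilde U]\le C\omega+C\ep^2[tV].
\]
Here $[tV]_\cI<\infty$; in the unbounded case this follows from Proposition \ref{propstab}(b). Together with \eqref{tildeR}, this proves \eqref{appest}. The claim on the spectrum follows from $\cR_E=\partial_t\tilde E+\ep^{-1}Q\tilde u+Q(\tilde u\dv\tilde E)$.

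Finally, $m'+\frac{\ep^2}2(m-T_0)=\varphi$, where $\varphi=\mean{\F_T(U_\app)+\cR_T}$ is bounded in $L^1(\cI)$. Duhamel's formula yields $\|m'\|_{L^1}\le|m(0)-T_0|+2\|\varphi\|_{L^1}$.
\end{proof}

\subsection{System for error terms}
We look for a solution of the form
\[
U^\ep=U_\app+H,\qquad H=(u,E,\vartheta),\qquad \rho=\ep\dv E .
\]
Then $n^\ep=1+\rho_\app+\rho$. Put $\ell=\log n^\ep$ and $z=u^\ep=u_\app+u$. Subtracting \eqref{appeq} from \eqref{Se}, we find
\begin{equation}\label{SE}\tag{$S_E$}
\begin{aligned}
&u_t-\ep^{-1}E+m\nabla\rho+\nabla\vartheta+u-\mathcal A_\Theta u=f,\\
&E_t+\ep^{-1}Qu+Q(z\dv E)=g+g',\\
&\vartheta_t+\tfrac23m\dv u+\tfrac{\ep^2}2\vartheta-\tfrac56\dv(\Theta\nabla\vartheta)=h .
\end{aligned}
\end{equation}
The right hand sides are $g=-Q(u\dv E_\app)$, $g'=-\cR_E$, and
\begin{align*}
f={}&\mathcal B(\nabla\Theta,\nabla u)+\dv(\vartheta\bS(z))-z\cdot\nabla u-u\cdot\nabla u_\app+T^\ep\bS(z)\nabla\ell\\
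&-(\Theta-m+\vartheta)\nabla\ell-m\nabla(\ell-\rho)-\cR_u,\\
h={}&\tfrac56\dv(\vartheta\nabla T^\ep)-z\cdot\nabla\vartheta-u\cdot\nabla\Theta-\tfrac23(\Theta-m)\dv u-\tfrac23\vartheta\dv z\\
&+\gamma\vartheta\bS(z):\nabla z+\gamma\Theta\bS(z+u_\app):\nabla u+\tfrac13(z+u_\app)\cdot u
+\tfrac56T^\ep\nabla T^\ep\cdot\nabla\ell-\cR_T .
\end{align*}
The initial value is $H(0)=U^\ep_\ini-\Pi V_\ini$, so $\|(\rho,H)(0)\|_{B^s}\le C(e_0(\ep)+\omega)$.

\begin{prop}\label{properror}
For small $\ep$, this problem has a solution on $\cI$, with $(\rho,H)\in C(\cI;B^s)$ and
\[
\|(\rho,H)\|_{X(\cI)}\le C(e_0(\ep)+\omega).
\]
\end{prop}

\section{Existence of a solution to the error system}

We first regard \eqref{SE} as a linear system with given coefficients and sources. The estimate uses a dyadic energy with a cross term, as in \cite{D00}. The weight of the cross term changes at the frequency $\ep^{-1/2}$.

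\begin{lem}\label{lemlin}
For every $K$ there are $\delta,C>0$, independent of $\ep$, $N$ and $J=[t_0,t_1]$, with the following property. Assume that
\[
K^{-1}\le\Theta\le K,\qquad m=\mean\Theta,\qquad \|m'\|_{L^1(J)}\le K,\qquad \|(\nabla\Theta,z,\nabla z)\|_{2,s}\le\delta .
\]
Let $g,g'$ be gradients, and let $g'$ have spectrum in $|k|\le2\ep^{-1/2}$. If $H=\Pi_NH$ solves \eqref{SE} projected by $\Pi_N$, and $\rho=\ep\dv E$, then
\[
\|(\rho,H)\|_{X(J)}\le C\big(\|(\rho,H)(t_0)\|_{B^s}+\|(f,g',h)\|_{Z(J)}+\|(g,\ep\dv g)\|_{2,s}\big).
\]
\end{lem}

\begin{proof}
The means of $\rho$ and $E$ vanish. The other means satisfy $\mean u'+\mean u=\mean f$ and $\mean\vartheta'+\frac{\ep^2}2\mean\vartheta=\mean h$. This settles the block $j=0$.

Let $j\ge1$. Applying $\ep\dv$ to the second equation gives an equation for $\rho$. All scalar products below are taken with functions in the range of $\Pi_N$, so we may omit this projector. Then
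\begin{align*}
&\partial_tu_j-\ep^{-1}E_j+m\nabla\rho_j+\nabla\vartheta_j+u_j-\mathcal A_\Theta u_j=\tilde f_j,\\
&\partial_tE_j+\ep^{-1}Qu_j+Q(z\dv E_j)=\tilde g_j+g'_j,\\
&\partial_t\rho_j+\dv u_j+z\cdot\nabla\rho_j=\tilde k_j+\ep\dv g'_j,\\
&\partial_t\vartheta_j+\tfrac23m\dv u_j+\tfrac{\ep^2}2\vartheta_j-\tfrac56\dv(\Theta\nabla\vartheta_j)=\tilde h_j,
\end{align*}
where
\begin{align*}
\tilde f_j&=f_j+\dv([\Delta_j,\Theta]\nabla u)+\tfrac13\nabla([\Delta_j,\Theta]\dv u),&
\tilde g_j&=g_j-Q[\Delta_j,z]\dv E,\\
\tilde k_j&=\ep\dv g_j-[\Delta_j,z]\cdot\nabla\rho-\Delta_j(\rho\dv z),&
\tilde h_j&=h_j+\tfrac56\dv([\Delta_j,\Theta]\nabla\vartheta).
\end{align*}
Put $\lambda_j=2^j$ if $2^j\le8\ep^{-1/2}$, and $\lambda_j=1$ otherwise. Since $E_j$ is a gradient, $\|\rho_j\|\ge\ep2^{j-2}\|E_j\|$. Hence
\begin{equation}\label{lambda}
\ep\lambda_j^2\le64,\qquad \ep\lambda_j2^j\|E_j\|\le64\|(\rho_j,E_j)\|,\qquad g'_j=0\ \text{ unless }\lambda_j=2^j .
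\end{equation}
We use the notation
\begin{gather*}
M_j=\|(\rho_j,H_j)\|,\qquad D_j'=2^j\|(u_j,\vartheta_j)\|,\qquad D_j''=\lambda_j\|(\rho_j,E_j)\|,\qquad D_j=D_j'+D_j''\ge M_j,\\
S_j=\|(\tilde f_j,g'_j,\tilde h_j)\|_{H^{-1}}+\|(\tilde g_j,\tilde k_j)\|+\|z\|_{W^{1,\infty}}M_j .
\end{gather*}

\smallskip\noindent{\bf Step 1. The symmetric energy.}
Take the scalar products of the four equations with $u_j$, $E_j$, $m\rho_j$ and $\frac3{2m}\vartheta_j$, and add. The terms of order $\ep^{-1}$ cancel. So do the first order terms coupling $u_j$ with $\rho_j$ and $\vartheta_j$. Because $E_j$ is a gradient,
\[
E_j\dv E_j=\dv\big(E_j\otimes E_j-\tfrac12|E_j|^2\mathbb I\big).
\]
Both transport terms are therefore bounded by $C\|\nabla z\|_{L^\infty}M_j^2$. If $g'_j\ne0$, then $\lambda_j=2^j$ and $\ep2^j\le8$, so that
\[
|(g'_j,E_j)|+m|(\ep\dv g'_j,\rho_j)|\le C\|g'_j\|_{H^{-1}}D_j'' .
\]
With $\mathcal E_j=\frac12\big(\|u_j\|^2+\|E_j\|^2+m\|\rho_j\|^2+\frac3{2m}\|\vartheta_j\|^2\big)$ we obtain
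\begin{equation}\label{step1}
\frac d{dt}\mathcal E_j+c(D_j')^2\le C|m'|M_j^2+CS_jD_j .
\end{equation}

\smallskip\noindent{\bf Step 2. Dissipation of the field and the density.}
Since $-\ep(\nabla\rho_j,E_j)=\|\rho_j\|^2$, the first two equations give
\begin{align*}
\ep\frac d{dt}(u_j,E_j)={}&\|E_j\|^2+m\|\rho_j\|^2-\|Qu_j\|^2+\ep(\mathcal A_\Theta u_j-\nabla\vartheta_j-u_j+\tilde f_j,E_j)\\
&+\ep(Qu_j,\tilde g_j+g'_j-z\dv E_j).
\end{align*}
Multiply by $\lambda_j^2$. By \eqref{lambda}, the first scalar product on the right contributes at most
\[
C(D_j'+S_j)\,\ep\lambda_j^22^j\|E_j\|\le C(D_j'+S_j)D_j'',
\]
and the second at most $CD_j'S_j$. Also $\lambda_j\|Qu_j\|\le D_j'$. By Young's inequality,
\begin{equation}\label{step2}
-\ep\lambda_j^2\frac d{dt}(u_j,E_j)+c(D_j'')^2\le C(D_j')^2+CS_jD_j .
\end{equation}

\smallskip\noindent{\bf Step 3. Summation.}
Add $\beta$ times \eqref{step2} to \eqref{step1}, with $\beta=\beta(K)>0$ small. By \eqref{lambda}, the functional $\tilde{\mathcal E}_j=\mathcal E_j-\beta\ep\lambda_j^2(u_j,E_j)$ is comparable to $M_j^2$. It satisfies
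\[
\frac d{dt}\tilde{\mathcal E}_j+cD_j^2\le C|m'|\tilde{\mathcal E}_j+CS_j^2 .
\]
Gronwall's lemma gives
\[
\|M_j\|_{L^\infty(J)}+\|D_j\|_{L^2(J)}\le C\big(M_j(t_0)+\|S_j\|_{L^2(J)}\big).
\]
Lemma \ref{lemprod}, with $p_1=2$ and $p_2=\infty$, shows that
\[
\big\|(2^{js}\|S_j\|_{L^2(J)})_{j\ge1}\big\|_{\ell^q}\le C\|(f,g',h)\|_Z+C\|(g,\ep\dv g)\|_{2,s}+C\delta\|(\rho,H)\|_X .
\]
We sum over $j$ and absorb the last term by choosing $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{properror}]
Let $N\ge\ep^{-1/2}$. Project the nonlinear system \eqref{SE} and its datum by $\Pi_N$. The result is an ordinary differential equation for $H=\Pi_NH$. Its solution can be continued as long as $H$ is bounded and $n^\ep$ stays away from zero.

On a compact interval $J=[t_0,t]$ of existence, put
\[
a=\|(\rho,H)\|_{X(J)},\qquad b=[U_\app]_J,
\]
and assume $a,b,\omega\le\delta_1$, where $\delta_1$ is a small constant. On $J$ we have
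\[
\|(z,T^\ep)\|_{\infty,s}\le C,\qquad \|(z,\nabla z,\nabla T^\ep)\|_{2,s}\le C(a+b),\qquad \|(\Theta-m,\nabla\Theta)\|_{2,s}\le Cb .
\]
The power series of the logarithm, \eqref{prod} and \eqref{appest} give
\[
\|\ell\|_{\infty,s}+\|\ell\|_{2,s}\le C(a+\omega),\qquad \|\ell-\rho\|_{2,s}\le C(\omega+a^2).
\]
We now estimate the sources with \eqref{prod} and \eqref{prodZ}.

The divergence terms in $f$ and $h$ have zero mean, and $\|(\vartheta\nabla z,\vartheta\nabla T^\ep)\|_{2,s}\le Ca(a+b)$. This bound also handles $\vartheta\bS(z):\nabla z$, by \eqref{prodZ}. It handles $\vartheta\dv z$ as well, since $\mean{\vartheta\dv z}=-\mean{z\cdot\nabla\vartheta}$. Next, $\|\vartheta\nabla\ell\|_{2,s-1}\le Ca(a+\omega)$; this term occurs only in $f$, so no $L^1$ bound on its mean is needed. The terms $m\nabla(\ell-\rho)$ and $\cR$ contribute $C(\omega+a^2)$.

Every remaining term of $f$ and $h$ is a product of two factors. One is $O(a+b)$ in $\|\cdot\|_{2,s}$. The other is a component of $(u,\nabla u,\nabla\vartheta,\nabla\ell)$, and is $O(a+\omega)$ in both $\|\cdot\|_{\infty,s-1}$ and $\|\cdot\|_{2,s-1}$. So \eqref{prodZ} applies.

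Finally, $\|g\|_{2,s}\le Cab$ and $\ep\dv g=-\dv(\rho_\app u)$, whence
\[
\|\ep\dv g\|_{2,s}\le C\|\rho_\app\|_{\infty,s}\|\nabla u\|_{2,s}+C\|\nabla\rho_\app\|_{2,s}\|u\|_{\infty,s}\le C\omega a .
\]
By \eqref{appK}, Lemma \ref{lemlin} applies if $\delta_1$ is small. It yields
\[
a\le C\big(\|(\rho,H)(t_0)\|_{B^s}+\omega+(a+b)a\big).
\]
Hence there are $\delta_1>0$ and $C_1\ge1$, independent of $\ep$, $N$ and $J$, such that
\begin{equation}\label{boot}
a,b,\omega\le\delta_1\quad\Longrightarrow\quad n^\ep\ge\tfrac12\ \text{ and }\ a\le C_1\big(\|(\rho,H)(t_0)\|_{B^s}+\omega\big).
\end{equation}

By \eqref{appest}, $[U_\app]_J\le C[V]_J+C\omega$. We can thus split $\cI$ into $\nu$ consecutive intervals, independent of $\ep$ and $N$, on each of which $b\le\delta_1$ for all small $\ep$. Take $\ep$ so small that
\[
(2C_1)^\nu\big(\|(\rho,H)(0)\|_{B^s}+\omega\big)<\delta_1 .
\]
The quantity $a$ depends continuously on $t$. By \eqref{boot} and induction on $i\le\nu$, the solution exists on the $i$-th interval, and there $a\le(2C_1)^i(\|(\rho,H)(0)\|_{B^s}+\omega)$. This proves the desired bound on $\cI$, uniformly in $N$.

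It remains to let $N\to\infty$ with $\ep$ fixed. Each Fourier coefficient of $\partial_tH$ is bounded in $L^2_{\rm loc}(\cI)$. Fix $s'\in(\frac12,s)$. By Ascoli's theorem and the uniform bound, there is a subsequence along which, on compact time intervals, $(\rho,H)$ converges in $CH^{s'}$ and $(\nabla u,\nabla\vartheta)$ converges in $L^2H^{s'}$. Since $T^\ep$, $z$, $n^\ep$ and $1/n^\ep$ are uniformly bounded, all terms not containing $\nabla\ell$ pass to the limit.

For the same reason, $\ell$ converges in $CL^2$, and $T^\ep\nabla z$ and $T^\ep\nabla T^\ep$ converge in $L^2L^2$. By the uniform bounds and interpolation, these convergences hold in $CH^{s'}$ and $L^2H^{s'}$. The product $H^{s'}\times H^{s'-1}\to\mathcal D'$ is continuous, so the terms containing $\nabla\ell$ converge too. The limit solves \eqref{SE} and satisfies the estimate by Fatou's lemma. Its blocks are continuous in time, so it is continuous into $B^s$.
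\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{MT}}
Let $\cI$ be regular. By Proposition \ref{properror}, $U^\ep=U_\app+H$ solves \eqref{Se}. The estimate \eqref{mainest} and the uniform bounds follow from that proposition, \eqref{appest} and \eqref{appK}. Uniqueness is Lemma \ref{lemuniq}. This proves (i).

For (ii), let $\tau'\in\cI$ with $0<\tau'<\tau^*$, and apply (i) on $[0,\tau']$. In the sense of distributions,
\[
Pu^\ep\to v,\qquad T^\ep\to T,\qquad 2e^{it/\ep}Qu^\ep=w+e^{2it/\ep}\bar w+o(1)\to w .
\]
By lower semicontinuity, $\|V\|_{Y([0,\tau'])}\le C'$ and $T\ge1/C$, with constants independent of $\tau'$. Theorem \ref{thmloc} now excludes $\tau^*\in\cI$, and the same bounds show that $\cI$ is regular. \qed

\subsection{Proof of Theorem \ref{thmsharp}}
Apply Proposition \ref{propstab} on $[0,\infty)$ to the constant solution $V_*=(0,0,1)$. If $\alpha$ is small, then $[0,\infty)$ is regular for $V_\ini$, and
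\[
\|V-V_*\|_Y+\|V^\sharp-V_*\|_Y\le C\alpha,\qquad \|V-V^\sharp\|_Y+\ep\|\nabla^2V^\sharp\|_Y\le C\eta .
\]
Here $\eta=\eta(\ep)$, and $C$ does not depend on $\alpha$ or $\psi_\ini$. Since $v(0)=0$, the $L^2$ estimate for the first equation of \eqref{S0} gives $v=0$. The second equation becomes
\[
w_t+\mu(D)w=G(V),\qquad w(0)=i\nabla\psi_\ini,
\]
where $\mu(k)=\frac23|k|^2+\frac12$ and $G(V)=\frac12Q\dv((T-1)\bS(w))$. By \eqref{prod} and interpolation,
\[
\|G(V)-G(V^\sharp)\|_{2,s-1}\le C\alpha\eta,\qquad
\|G(V^\sharp)\|_{\infty,s}\le C\|V^\sharp-V_*\|_Y\|\nabla^2V^\sharp\|_Y\le C\alpha\eta/\ep .
\]
Let $w^0=ie^{-t\mu(D)}\nabla\psi_\ini$. We use the parabolic estimate for the source $G(V)-G(V^\sharp)$, and integrate $G(V^\sharp)$ over a time at most $\ep$. This gives
\begin{equation}\label{wlin}
\sup_{0\le t\le\ep}\|w(t)-w^0(t)\|_{B^s}\le C\alpha\eta .
\end{equation}
Consider the real-linear operator
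\[
\Lambda w=\Big[\im(e^{-it/\ep}w)\Big]_{t=0}^{t=\ep}+\frac1\ep\int_0^\ep\re(e^{-it/\ep}w)\,dt=\int_0^\ep\im(e^{-it/\ep}w_t)\,dt .
\]
The second expression shows that $-\Lambda w^0$ is obtained from $\nabla\psi_\ini$ by the Fourier multiplier
\[
\int_0^\ep\cos(t/\ep)\,\mu e^{-t\mu}\,dt\ge(\cos1)(1-e^{-\ep\mu})\ge c\min\{1,\ep|k|^2\}.
\]
The first expression and \eqref{wlin} give $\|\Lambda(w-w^0)\|_{B^s}\le C\alpha\eta$. For small $\alpha$ we conclude that $\|\Lambda w\|_{B^s}\ge c\eta/2$.

On the other hand, the continuity equation gives the exact identity
\[
E^\ep(\ep)-E^\ep(0)+\frac1\ep\int_0^\ep Qu^\ep\,dt=-\frac1\ep\int_0^\ep Q\big((n^\ep-1)u^\ep\big)\,dt .
\]
In $B^s$, the left side is $\Lambda w+O(e(\ep))$ and the right side is $O(e(\ep))$. Hence $\eta\le Ce(\ep)$. Clearly $e_0(\ep)\le e(\ep)$, and $\eta\ge\ep\|\nabla\psi_\ini\|_{B^s}$ because $\nabla\psi_\ini$ has zero mean. This proves the lower bound. Finally, $\eta(\ep)/\ep\to\||D|^2\nabla\psi_\ini\|_{B^s}$ by monotone convergence, which gives the last assertion. \qed

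\subsection{Proof of Theorem \ref{thmblow}}
We construct an entropy with two wells. A symmetry forces the solution to pass from one well to the other, and this makes the dissipation large when the entropy is small. Blow-up from small energy and a topological constraint is known for the harmonic map flow \cite{CD}.

Take $u_\ini=|\gamma|^{-1/2}\xi_\ini(x_1)e_1$, with $\xi_\ini$ smooth, periodic and odd. This field is a gradient, so $v=0$ as before. The system \eqref{S0} is invariant under translations, under $w\mapsto\bar w$, and under $(v,w,T)(x)\mapsto(-v,-w,T)(-x)$. By uniqueness, the solution depends only on $t$ and $x=x_1$, and $w=|\gamma|^{-1/2}\xi e_1$ with $\xi$ real and odd in $x$. By Proposition \ref{propstab}(a), it is a classical solution of
\[
\xi_t=\tfrac23(T\xi_x)_x-\tfrac12\xi,\qquad T_t=\tfrac56(TT_x)_x-\tfrac23T\xi_x^2+\frac{\xi^2}{6|\gamma|}.
\]
Define
\[
\Psi(\xi,T)=\frac12\Big(T+3-\frac{\xi^2}4\Big)^2+\frac1{64}(\xi^2-16)^2,\qquad y(t)=\int_{-\pi}^\pi\Psi(\xi,T)\,dx .
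\]
The function $\Psi$ tends to infinity at infinity and vanishes only at $(\pm4,1)$. Since $\xi(0,t)=0$, we have $y(t)>0$ for $t<\tau^*$. Integration by parts gives
\[
y'=-\frac23\int T\mathcal Q\,dx+\int\Big(\frac{\xi^2}{6|\gamma|}\Psi_T-\frac\xi2\Psi_\xi\Big)dx,
\]
where
\begin{align*}
\mathcal Q&=(\Psi_{\xi\xi}+\Psi_T)\xi_x^2+\tfrac94\Psi_{\xi T}\,\xi_xT_x+\tfrac54\Psi_{TT}T_x^2\\
&=\Big(\frac{T+1}2+\frac5{16}\xi^2\Big)\xi_x^2-\frac98\xi\,\xi_xT_x+\frac54T_x^2\ \ge\ \frac15(\xi_x^2+T_x^2).
\end{align*}
In the last step we used $\frac98|\xi\xi_xT_x|\le\frac5{16}\xi^2\xi_x^2+\frac{81}{80}T_x^2$. Moreover
\[
\xi^2|\Psi_T|+|\xi\Psi_\xi|\le C(1+\xi^4+\Psi_T^2)\le C(1+\Psi).
\]
Therefore
\begin{equation}\label{entropy}
y'\le-\frac2{15}\int T(\xi_x^2+T_x^2)\,dx+C(1+y).
\end{equation}

Fix $t$, and let $\zeta(x)$ be the distance from $(\xi,T)(x,t)$ to the set $\{(\pm4,1)\}$. There is an absolute constant $c_0>0$ such that $\Psi\ge c_0$ wherever $\zeta\ge\frac14$. Thus the set $\{\zeta\ge\frac14\}$ has measure at most $y/c_0$. If $y\le c_0$, it follows that $\zeta<\frac14$ somewhere, whereas $\zeta(0)\ge4$.

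Hence there is an interval $A$ on which $\frac14\le\zeta\le\frac12$, with the values $\frac14$ and $\frac12$ taken at its endpoints. On $A$ we have $T\ge\frac12$, and $|A|\le y/c_0$. By the Cauchy--Schwarz inequality,
\[
\frac1{16}\le|A|\int_A(\xi_x^2+T_x^2)\,dx\le\frac{2y}{c_0}\int T(\xi_x^2+T_x^2)\,dx .
\]
Inserting this in \eqref{entropy}, we find $c_1,y_1>0$, depending only on $\gamma$, such that $y'\le-c_1/y$ whenever $y\le y_1$. If $y(0)<y_1$, then
\[
0<y(t)^2\le y(0)^2-2c_1t\qquad\text{for }t<\tau^*,
\]
so $\tau^*\le y(0)^2/(2c_1)$.

Now let $\xi_\ini$ be a mollification of $4\operatorname{sign}(\sin x)$ by a nonnegative even kernel of small support. Then $|\xi_\ini|\le4$, and $y(0)$ is as small as we wish because $T_\ini=1$. This gives $\tau^*\le\tau$. The last assertion follows from Theorem \ref{MT}(ii). \qed

\section{Appendix: Derivation of the limiting system and uniqueness}

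\subsection{The averaged equations}
If $V$ has coordinates $(v,w,T)$, then $R(\theta)V=(v+p,E,T)$, with $p=\re(e^{-i\theta}w)$ and $E=\im(e^{-i\theta}w)$. The coordinates of $\oF(V)$ are the averages in $\theta$ of
\[
P\F_u,\qquad e^{i\theta}(Q\F_u+i\F_E),\qquad \F_T,
\]
evaluated at $R(\theta)V$.

In $P\F_u$ the terms linear in $p$ have zero average. The projector $P$ annihilates $\nabla T$ and $p\cdot\nabla p=\frac12\nabla|p|^2$. This gives the first equation of \eqref{S0}.

In the second expression only the terms linear in $(p,E)$ survive, namely
\[
e^{i\theta}Q\big\{\dv(T\bS(p))-v\cdot\nabla p-p\cdot\nabla v-p-iv\dv E\big\}.
\]
Both $e^{i\theta}p$ and $ie^{i\theta}E$ have average $w/2$. This gives the second equation.

In $\F_T$ the terms linear in $p$ again have zero average. The averages of $|p|^2$ and $\bS(p):\nabla p$ are $\frac12|w|^2$ and $\frac12\bS(w):\nabla\bar w$. The latter is real because the form $(u,u')\mapsto\bS(u):\nabla u'$ is symmetric. This gives the third equation.

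\subsection{Uniqueness for fixed $\ep$}
We use Lagrangian coordinates, as in \cite{D14}. The field is estimated in the spirit of \cite{Lo}.

\begin{lem}\label{lemuniq}
Two solutions of \eqref{Se} with the same initial data coincide.
\end{lem}

\begin{proof}
It suffices to work on a short interval. By \eqref{prod} we may multiply the equations for $u$ and $T$ by $n$ and write them in conservation form. Since $u\in L^2W^{1,\infty}$, each solution has a flow $\Gamma$, with $\nabla\Gamma$ uniformly close to the identity, and $(n\circ\Gamma)\det\nabla\Gamma=n_\ini$.

The pressure, the viscous stress and the heat flux all contain the factor $n$. Changing variables in the weak formulation, we therefore find for $\phi=(u,T)\circ\Gamma$ a system
\[
n_\ini\phi_t=\dv\big(n_\ini\mathsf a(\nabla\Gamma,\phi)\nabla\phi+n_\ini\mathsf b(\nabla\Gamma,\phi)\big)+n_\ini\mathsf c(\nabla\Gamma,\phi,\nabla\phi)+\ep^{-1}n_\ini(E\circ\Gamma,0).
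\]
Here $\mathsf a,\mathsf b,\mathsf c$ are smooth, and $\mathsf c$ is a polynomial of degree at most two in $\nabla\phi$. At $t=0$ the principal part is $\big(\dv(n_\ini T_\ini\bS(\cdot)),\frac56\dv(n_\ini T_\ini\nabla\cdot)\big)$. This operator is strongly elliptic with continuous coefficients, so it satisfies G\aa rding's inequality. The inequality persists for small $t$, because the coefficients are continuous in $(x,t)$.

Let $\delta$ denote the difference between the two solutions. Convex combinations of $\Gamma_1$ and $\Gamma_2$ are uniformly bi-Lipschitz. Hence, for smooth $\varphi$,
\[
\Big|\int\delta n\,\varphi\Big|=\Big|\int n_\ini(\varphi\circ\Gamma_1-\varphi\circ\Gamma_2)\Big|\le C\|\nabla\varphi\|\,\|\delta\Gamma\| .
\]
Thus $\|\delta E\|\le C_\ep\|\delta\Gamma\|$. Since $\nabla E_1=\ep^{-1}\nabla^2\Delta^{-1}(n_1-1)$ is bounded in $B^s\subset L^\infty$, we also have $\|\delta(E\circ\Gamma)\|\le C_\ep\|\delta\Gamma\|$. Testing the difference of the two systems with $\delta\phi$ and using Young's inequality, we obtain
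\[
\frac d{dt}\int n_\ini|\delta\phi|^2+c\|\delta\phi\|_{H^1}^2\le C_\ep\big(1+\|(\nabla\phi_1,\nabla\phi_2)\|_{L^\infty}^2\big)\big(\|\delta\phi\|^2+\|\delta\Gamma\|_{H^1}^2\big).
\]
The first bracket on the right is integrable in time, and $\|\delta\Gamma(t)\|_{H^1}^2\le t\int_0^t\|\delta\phi\|_{H^1}^2$. Gronwall's lemma, applied to $\int n_\ini|\delta\phi|^2+c\int_0^t\|\delta\phi\|_{H^1}^2$, gives $\delta\phi=0$. Then $\Gamma_1=\Gamma_2$, and the solutions coincide.
\end{proof}

\end{document}
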